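# Blocked edges on Eulerian maps with arbitrary face valences: the complete phase diagram, with application to spanning forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouttier, Di Francesco and Guitter coded Eulerian maps with blocked edges by mobiles, and obtained an infinite system of equations for their generating functions. We determine the critical behavior of this system for general weights on black and white faces. Writing the weight per blocked edge as $y=1/(\mu-1)$, we prove that the partition function of maps with $n$ vertices has subexponential factor $n^{-7/2}$ for $\mu>1$, $n^{-4}$ for $\mu=1$, and $n^{-4}(\log n)^{-2}$ for $0<\mu<1$. We also classify the endpoint $\mu=0$. As a special case, the phase diagram found by Bousquet-Mélou and Courtiel for spanning forests on cubic and tetravalent maps holds for all valences.

## 1. Introduction

The enumeration of planar maps, begun by Tutte [1], displays a strong universality: the growth rate of a family depends on its details, but the subexponential correction depends only on the matter that the maps carry. For maps without matter, this is explained by bijections with trees, such as the mobiles of [2]. In [3], Bouttier, Di Francesco and Guitter introduced matter by *blocking* edges of an Eulerian map, and extended the mobile bijection to this setting. The resulting system involves infinitely many unknowns, even for triangulations. For unrestricted blockings, they analyzed it for quadrangulations, where it collapses to a single equation. They left open the case where infinitely many unknowns survive, and suggested that it might contain non-algebraic critical behaviors.

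Later progress concerns two situations in which the system is finite. The first is that of bounded valences without blocked edges, for which much more is now known [4,5]. The second is that of bivalent black faces, which amounts to spanning forests on ordinary maps and involves at most two unknowns. There, Bousquet-Mélou and Courtiel [6] discovered a transition, located at Mullin's spanning tree model [7], between pure gravity and a phase with a correction $(\log n)^{-2}$. Their asymptotic results are for tetravalent and cubic maps, and in the logarithmic phase of cubic maps they concern averages of the coefficients. Courtiel's thesis [8] treats more general weights. To our knowledge, asymptotics beyond the cubic case have been proved only for even valences. A non-rigorous matrix model analysis is given in [9].

Our purpose is to treat the infinite system itself. We obtain the asymptotics of the partition function for general black and white valences and for all $\mu\ge0$. We do not solve the system in closed form. We use instead a *string equation*, which allows us to invert the linearized system exactly. Without blocked edges this equation is the known Poisson formula of the two-matrix model (see [5]). Our derivation follows the canonical transformation argument for the dispersionless Toda hierarchy [10], and the inversion is a Wiener–Hopf factorization [11]. The only result on maps that we take for granted is the enumeration of [3, section 2].

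Section 2 states the theorem and derives the exact identities. Section 3 shows that there are two types of critical point, and that the sign of $\mu-1$ decides between them. They are analyzed in sections 4 and 5. Section 6 gives the application to forests, and section 7 concludes. Appendix A treats the one case excluded from the theorem at $\mu=0$.

## 2. Generating series of maps with blocked edges

### 2.1. The model and the main result

An Eulerian map $G$ is a planar map whose faces are properly colored in black and white. Its edges are oriented clockwise around black faces. Its weight $g(G)$ is the product of a factor $g_k\ge0$ per white $k$-valent face and $\tilde g_k\ge0$ per black one. Given an origin vertex $o$, a set $S$ of blocked edges is *admissible* if every vertex can be reached from $o$ by an oriented path avoiding $S$. If $G$ has $F$ faces, of which $b$ are black, we set
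$$T_{G,o}(\mu)=\mu^{-b}\sum_{S\text{ admissible}}u^{F-1-|S|},\qquad u=\mu-1 .$$
Up to a rescaling of the face weights, this is the model of [3] with weight $y=1/u$ per blocked edge. The sum over $S$ is the greedoid polynomial of $G$. It does not depend on $o$, and its coefficients in $\mu$ count recurrent sandpile configurations [12]. We shall not use these facts, but they show that $\mu\ge0$ is the natural range.

The partition function is
$$Z_n=\frac1n\sum_{(G,o)}\frac{g(G)\,T_{G,o}(\mu)}{|\mathrm{Aut}(G,o)|},$$
where the sum runs over pointed maps with $n\ge2$ vertices. We shall see that $Z_n$ is a polynomial in $\mu$, which defines it at $\mu=0$. Put
$$f(x)=\sum_k g_kx^{k-1},\qquad h(x)=\sum_k\tilde g_kx^{k-1}.$$
We make the following assumptions.

- **(H1)** $f,h\neq0$ and $g_1=\tilde g_1=g_2\tilde g_2=0$.
- **(H2)** Each of $f,h$ is entire, or has a positive radius of convergence at which its derivative diverges.
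- **(H3)** If $\mu=0$, there are $k>l$ with $g_k\tilde g_l>0$.

Assumption (H1) makes $Z_n$ a finite sum. Assumption (H2) holds for bounded valences, and also for weights in $\{0,1\}$. The case where (H3) fails is solved in appendix A.

Let $\Gamma$ be the finite group of pairs $(\omega,\eta)\in(\mathbb C^*)^2$ such that $\omega^{k-1}=\eta$ whenever $g_k>0$, and $\eta^{l-1}=\omega$ whenever $\tilde g_l>0$. The products $\omega\eta$ form the group of $d$-th roots of unity, for some $d\ge1$.

> **Theorem.** Let $\mu\ge0$ and assume (H1)–(H3). Then $Z_n=0$ unless $n\equiv2\pmod d$. There are constants $c,t_c>0$, depending on $\mu$ and the weights, such that along this progression
> $$Z_n\sim c\,t_c^{-n}\times\begin{cases}n^{-7/2}&\text{if }\mu>1,\\ n^{-4}&\text{if }\mu=1,\\ n^{-4}(\log n)^{-2}&\text{if }0\le\mu<1.\end{cases}$$

The three cases correspond to $0<y<\infty$, to maximally blocked maps ($y=\infty$), and to $y\le-1$.

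### 2.2. The mobile equations

For a Laurent series $F=\sum F_kz^k$, the *modes* of $F$ are the $k$ with $F_k\ne0$. We write $[F]_{\ge j}$, $[F]_{\le j}$, and so on, for its truncations. We put $\partial F=z\,\partial F/\partial z$ and $\dot F=\partial F/\partial t$.

Suppose first that $\mu\ne0,1$. In [3, section 2.4], take face weights $ug_k$ and $u\tilde g_k/\mu$, take $y=1/u$, and give a weight $t$ to each labeled vertex, that is, to each vertex other than the origin. Write $X,Y$ for the series $Q_\circ,Q_\bullet$ of that paper, and set $\phi=f(X)$ and $\chi=h(Y)/\mu$. The system of [3] reads
$$X=\frac Rz+\chi+u[\chi]_{\ge0},\qquad Y=z+\phi+u[\phi]_{\le0},\qquad R=t+uR\phi_1. \tag{2.1}$$
Here $u\phi_1$ counts mobiles rooted at a univalent labeled vertex, which is left unweighted.

Both $\phi\,\partial X$ and $\chi\,\partial Y$ are total derivatives, so they have no constant term. Inserting (2.1) in their sum gives $R\phi_1=\chi_{-1}$. With $H=\chi_{-1}$, we therefore have
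$$R=t+uH,\qquad (R/t)(1-u\phi_1)=1, \tag{2.2}$$
and
$$\boxed{\;X=\frac tz+[h(Y)]_{\ge-1}+[\chi]_{\le-2},\qquad Y=z+[\phi]_{\ge1}+\mu[\phi]_{\le0}.\;} \tag{2.3}$$
By (H1), this determines $\mathbf X=(X,Y)$ as power series in $t/z$ and $z$ without constant term. Their coefficients are non-negative.

A mobile with a marked labeled vertex is a cyclic arrangement of mobiles counted by $u\phi_1$. It codes a map with two distinct marked vertices. Hence $\mathcal F=\sum_{n\ge2}Z_nt^n$ satisfies
$$\mathcal F''=-\frac1u\log(1-u\phi_1)=\frac1u\log\Big(1+\frac{uH}t\Big). \tag{2.4}$$

The series $B=Y-\mu f(X)$ has only positive modes. So in (2.3), and in the definition of $H$, we may replace $\chi$ by $(h(Y)-h(B))/\mu$. It follows that the coefficients of $X$, $Y$, $H$ and $\mathcal F$ are polynomials in $\mu$. Equations (2.2)–(2.4) thus extend to $\mu=1$, where $\mathcal F''=H/t$. They also extend to $\mu=0$, with the definition
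$$\chi=h'(Y)f(X)\qquad(\mu=0).$$

### 2.3. The string equation

Consider the two maps of the $(X,Y)$-plane
$$\pi_+=(A,B)=(X-\chi,\;Y-\mu f(X)),\qquad \pi_-=(C,D)=(X-h(Y),\;Y-f(X)).$$
Their Jacobian matrices $M_\pm$ have the *same* determinant
$$J=1-p,\qquad p=f'(X)h'(Y).$$
On the solution of (2.3),
$$A=\frac Rz+(\text{modes}\ge0),\quad B=\frac tRz+(\text{modes}\ge2),\quad C=\frac tz+(\text{modes}\le-2),\quad D=z+u[\phi]_{\le0}. \tag{2.5}$$

Let $\{F,G\}=\dot F\,\partial G-\partial F\,\dot G$. By the chain rule, $\{A,B\}=J\{X,Y\}=\{C,D\}$. By (2.5), the left side has no negative mode, while the right side is $1$ plus negative modes. This proves the string equation
$$J\,\{X,Y\}=1. \tag{2.6}$$
Computing $\{p,D\}$ by the chain rule, we deduce
$$J\,(\dot p\,\partial D-\partial p\,\dot D)=\beta,\qquad \beta=f''(X)h'(Y)+f'(X)^2h''(Y), \tag{2.7}$$
where
$$\partial D=z-u\sum_{k<0}|k|\phi_kz^k. \tag{2.8}$$

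We also need a second-order identity. Put $v=\partial\mathbf X$ and $w=\dot{\mathbf X}$. For $\mu>0$,
$$\ddot\pi_+=M_+\dot w-(\mu^{-1}h''\dot Y^2,\ \mu f''\dot X^2),\qquad \ddot\pi_-=M_-\dot w-(h''\dot Y^2,\ f''\dot X^2).$$
Since $\det M_+=\det M_-$, $\mu A-C=uX$ and $\mu D-B=uY$, we get
$$\det(\ddot\pi_+,\dot\pi_+)-\det(\ddot\pi_-,\dot\pi_-)=u\,(f''\dot X^3+\mu^{-1}h''\dot Y^3).$$
By (2.5), the constant term on the left is $\ddot R/R+2\dot R^2(R-t\dot R)/R^3$. Dividing by $u$ gives
$$\ddot H=R\,\Theta+\frac{2\dot R^2(t\dot H-H)}{R^2},\qquad \Theta=[z^0]\big(f''\dot X^3+\mu^{-1}h''\dot Y^3\big). \tag{2.9}$$
By polynomiality this also holds at $\mu=1$. To reach $\mu=0$, subtract $\mu^{-1}h''(B)\dot B^3$, which has no constant term, and take the limit. The term $\mu^{-1}h''\dot Y^3$ is then replaced by $h'''f\dot Y^3+3h''f'\dot X\dot Y^2$. In all cases, $\Theta$ is the constant term of a cubic form in $w$ with non-negative coefficients.

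### 2.4. Positivity and periodicity

By uniqueness in (2.3), for $(\omega,\eta)\in\Gamma$ the substitution $(t,z)\to(\omega\eta t,\eta z)$ multiplies $X$ by $\omega$ and $Y$ by $\eta$, and leaves $p$ unchanged. Thus $H/t$ is a series in $t^d$, which proves the first assertion of the theorem. Likewise $zX$, $Y/z$ and $p$ are series in $z^m$, where $m$ is the gcd of all valences of positive weight.

Write $F\succeq G$ for coefficientwise inequality. Say that $F$ *dominates* $G$ if $F\succeq c\,t^iz^jG$ for some $c>0$, $i\ge0$ and $j$. For series with non-negative coefficients, $\dot F$ then dominates $\dot G$.

**Lemma 1.**

1. $p$ dominates $X$ and $Y$, and $X$ dominates $Y$.
2. Let $|\zeta|=|\eta|=1$. If $\zeta^i\eta^j$ is the same for all monomials $t^iz^j$ of $p$, then $(\zeta/\eta,\eta)\in\Gamma$. In particular $\zeta^d=1$, and $\eta^m=1$ if $\zeta=1$.
3. The modes of $p$ are unbounded in both directions, and generate $m\mathbb Z$ as a semigroup.
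4. $\dot H$ dominates each coefficient $\dot X_k$ and $\dot Y_k$.

*Proof.* (1) By (2.3), $X\succeq c\,h(Y)$, and $Y\succeq c\,f(X)$ if $\mu>0$. One of $f,h$ is non-linear, and $f$ is non-linear if $\mu=0$. The claim follows.

(2) By (1), all monomials of $X$ have the same phase $\zeta/\eta$ as $t/z$, and all monomials of $Y$ have phase $\eta$. Now use $X\succeq h(z)$ and $Y\succeq f(h(z))$.

(3) The series $X$ has modes of both signs. Let $j\ne0$ be one of them, and let $g_k\tilde g_l>0$. If $\mu>0$ or $j>0$, then $(k-1)(l-1)j$ is also a mode. If $\mu=0$ and $j<0$, take $k>l$; then $(k-1)j+l-2\le j-1$ is a mode. So the modes of $X$, hence those of $p$, are unbounded both ways. The semigroup generated by the modes of $p$ is therefore a group, equal to $m\mathbb Z$ by (2).

(4) We have $\dot\chi\succeq c\,p\dot X$, $\dot X\succeq[\dot\chi]_{\le-2}$ and $\dot H=\dot\chi_{-1}$. For $\dot X_k$ with $k\equiv-1\pmod m$, it thus suffices to find a non-empty path from $k$ to $-1$ whose steps are modes of $p$ and whose intermediate positions are at most $-2$. By (3), we can first jump below $-1$, and then reach $-1$ by non-zero steps arranged in increasing order. The claim for $\dot Y_k$ follows from (1). ∎

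## 3. The critical point

### 3.1. The domain of convergence

Let $\Omega$ be the set of $(t,r)\in(0,\infty)^2$ at which the series $p(t,r)$ converges. It is convex in logarithmic coordinates, and stable under decreasing $t/r$ and $r$.

It contains all points with $t/r$ and $r$ small. Indeed, take $a$ small and $b=2(1+\mu)f(a)$. By (H1), $h(b)$ and $h'(b)f(a)$ are $O(a^2)$, so the iteration of (2.3) preserves the bounds $X\le a$, $Y\le b$.

By (H2), at a point of $\Omega$ the values of $X,Y$ lie strictly inside the discs of convergence of $f,h$. In the interior of $\Omega$, equation (2.6) forbids $J=0$. Since $p$ is small near the origin, $p<1$ in the interior, and $p\le1$ on $\Omega$ by monotone convergence.

The function $p$ is lower semicontinuous and has modes of both signs. So $\Omega\cap\{t\ge t_0\}$ is compact for each $t_0>0$. By Lemma 1(1) and (H2), $X$ and $Y$ stay there in compact subsets of the discs of convergence. Let $t_c$ be the largest value of $t$ on $\Omega$. Each slice $\Omega_t=\{r:(t,r)\in\Omega\}$ is a compact interval, on which $J$ is continuous and strictly concave in $\log r$.

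**Lemma 2.** Let $r\in\Omega_t$, and consider a small arc of the circle $|z|=r$ around $r$. If $\mathbf X(t,\cdot)$ extends continuously from this arc to a holomorphic function on one side of it, then $\Omega_t$ extends beyond $r$ on that side. In particular, if $J(t,r)>0$, then $r$ is interior to $\Omega_t$.

*Proof.* Say the extension is to the outside. Then $[X]_{>0}=X-[X]_{\le0}$ is holomorphic on both sides of the arc, hence at $r$ by Morera's theorem. By Pringsheim's theorem its radius of convergence exceeds $r$. The same holds for $Y$, so $p$ converges slightly beyond $r$. The inside is symmetric.

If $J(t,r)>0$, both maps $\pi_\pm$ are locally invertible. By (2.5), $\pi_+(\mathbf X)$ extends to the inside and $\pi_-(\mathbf X)$ to the outside. So $\mathbf X$ extends to both sides. ∎

Let $r(t)$ maximize $J(t,\cdot)$ on $\Omega_t$. The change $g_k\to\rho^{-k}g_k$, $\tilde g_k\to\rho^k\tilde g_k$ preserves $Z_n$ and rescales $z$. We use it to ensure that $r(t_c)=1$. For $t<t_c$ we have $J(t,1)>0$. By Lemma 2 and convexity, $(t,1)$ and $(t,r(t))$ are then interior to $\Omega$.

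There are two possibilities.

- **Regular case:** $J(t_c,1)>0$. Then $1$ is interior to $\Omega_{t_c}$, and $\partial p(t_c,1)=0$.
- **Singular case:** $J(t_c,1)=0$. Then $\Omega_{t_c}=\{1\}$ by strict concavity. By compactness and semicontinuity, $r(t)\to1$ and $J(t,r(t))\to0$ as $t\uparrow t_c$.

### 3.2. Inverting the linearized system

Let $\mathcal W$ be the Wiener algebra, with norm $\|F\|=\sum|F_k|$, and let $\|\cdot\|_2$ be the $L^2$ norm on the unit circle. For a pair of series we add the norms of the components. Put $\Lambda=\mathrm{diag}(1/z,z)$ and $\hat\psi=\Lambda^{-1}\psi$. We work in the space $\mathcal E$ of $\psi\in\mathcal W^2$ such that $\hat\psi$ is a series in $z^m$.

The map $t\mapsto\mathbf X\in\mathcal E$ is continuous for $|t|\le t_c$ and holomorphic for $|t|<t_c$. By Lemma 1(1) and the chain rule,
$$\|w\|\asymp\dot p(t,1)\qquad(t\uparrow t_c). \tag{3.1}$$

With the projection $P\psi=\Lambda[\hat\psi]_{\ge0}$, the system (2.3) reads
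$$(1-P)\,\pi_+(\mathbf X)+P\,\pi_-(\mathbf X)=(t/z,\,z). \tag{3.2}$$
The differential of the left side is $\mathcal T_t=(1-P)M_++PM_-$. For $|t|<t_c$,
$$\mathcal T_tw=(1/z,0),\qquad \mathcal T_tv=(-t/z,z). \tag{3.3}$$

**Lemma 3.** For $|t|<t_c$, the operator $\mathcal T_t$ is invertible. Uniformly in $t$, we have $\|\mathcal T_t^{-1}\|\lesssim\|v\|\,\|w\|$, both as an operator on $\mathcal E$ and on $L^2$.

*Proof.* Let $\Phi$ be the matrix with columns $w,v$. By (2.6), $\Phi$ is invertible over $\mathcal W$, and the matrices $\Psi_\pm=\Lambda^{-1}M_\pm\Phi$ have determinant $1$. By (2.5), $\Psi_+$ and its inverse have no negative mode, while $\Psi_-$ and its inverse have no positive mode. Therefore
$$\Lambda^{-1}\mathcal T_t\Phi a=\big[\Psi_+[a]_{<0}\big]_{<0}+\big[\Psi_-[a]_{\ge0}\big]_{\ge0},$$
which is inverted by
$$\mathcal T_t^{-1}\psi=\Phi\Big([\Psi_+^{-1}\hat\psi]_{<0}+[\Psi_-^{-1}\hat\psi]_{\ge0}\Big).$$
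The first row of $\Psi_\pm^{-1}$ is linear in $v$ and the second is linear in $w$. Each term of this formula thus contains one factor $v$ and one factor $w$. ∎

If $\mathcal T_t$ is invertible at a point of the circle $|t|=t_c$, then $\mathbf X$ is analytic there by the implicit function theorem. By Pringsheim's theorem applied to $p(t,1)$, the operator $\mathcal T_{t_c}$ is *not* invertible.

**Lemma 4.** Let $|t_0|=t_c$, and suppose that $J(t_0,\cdot)$ has no zero on the unit circle. Then $\mathcal T_{t_0}$ is Fredholm of index $0$. It is invertible if $\dot H$ is bounded on $[0,t_c)$.

*Proof.* The commutator of $P$ with a Laurent polynomial matrix has finite rank. Its commutator with any matrix over $\mathcal W$ is therefore compact. By Wiener's lemma $M_\pm$ are invertible over $\mathcal W$, and $(1-P)M_+^{-1}+PM_-^{-1}$ inverts $\mathcal T_{t_0}$ modulo compact operators. The index is $0$ because $\mathcal T_{t_0}$ is a limit of invertible operators.

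Let $t\to t_0$ radially, and suppose that $\|w\|\to\infty$ along a sequence. Then $\mathcal T_{t_0}(w/\|w\|)\to0$ by (3.3). Since $\mathcal T_{t_0}$ is Fredholm, a subsequence of $w/\|w\|$ converges in norm to a unit vector of its kernel. If $\dot H$ is bounded, this is impossible, because each coefficient of $w$ is bounded by Lemma 1(4). So $\|w\|$ is bounded.

The same argument bounds $\|v\|$, since each coefficient of $v$ is bounded. By Lemma 3, $\|\mathcal T_t^{-1}\|$ stays bounded, and the limit $\mathcal T_{t_0}$ is invertible. ∎

### 3.3. Local structure in the singular case

Assume the singular case, and let $\mathbf x_c=\mathbf X(t_c,1)$. At $\mathbf x_c$, the kernels of $M_+$ and $M_-$ are spanned by
$$e_+=(1,\mu f'),\qquad e_-=(1,f').$$
The numbers $\beta_\pm=dp(e_\pm)$ are positive, and $\beta_-=\beta(\mathbf x_c)$.

Since $dB\ne0$ and $dB(e_+)=0$, the pair $(B,J)$ is a system of local coordinates at $\mathbf x_c$. As $\det M_+=J$, in these coordinates $\partial A/\partial J$ is $J$ times a non-vanishing function. Thus $A-A_0(B)$ is $J^2$ times a non-vanishing function, where $A_0$ is the restriction of $A$ to $J=0$. The same argument applies to $(C,D)$. After normalization, we obtain holomorphic germs
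$$I_+(A,B)=J^2U_+,\qquad I_-(C,D)=J^2U_-,\qquad U_\pm(\mathbf x_c)=1. \tag{3.4}$$
With $s_\pm=J\sqrt{U_\pm}$, both $(B,s_+)$ and $(D,s_-)$ are local coordinates.

Evaluate these germs on the solution at $z=e^{i\theta}$, for $t\le t_c$ close to $t_c$. By (2.5), $I_+$ is holomorphic in the upper half of a small fixed disc $|\theta|\le\rho<\pi/m$, and $I_-$ in the lower half. Both are continuous up to the real diameter.

**Proposition 5.** In the singular case, there is $\sigma>0$ such that $J(t_c,e^{i\theta})\sim\sigma|\theta|$ as $\theta\to0$. Moreover, at $t=t_c$,
$$\sum_{k>n}p_k\sim\frac{\sigma}{\pi n},\qquad\sum_{k<-n}p_k\sim\frac\sigma{\pi n}. \tag{3.5}$$

*Proof.* Fix $t=t_c$. The $p_k$ form a probability distribution, so $\operatorname{Re}J=\sum p_k(1-\cos k\theta)\gtrsim\theta^2$ near $0$.

An element of $\mathcal W$ that vanishes at $z=1$ agrees near that point with elements of arbitrarily small norm [13]. Apply this to $\mathbf X-\mathbf x_c$, and substitute in the Taylor series of $\log(U_+/U_-)$. This function thus agrees near $\theta=0$ with some $q\in\mathcal W$. On a real interval around $0$ we then have
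$$I_+e^{-[q]_{\ge0}}=I_-e^{[q]_{<0}}.$$
By Morera's theorem, the two sides define one holomorphic function near $\theta=0$. It has a zero of finite order $\nu\ge1$. Hence $I_\pm=\theta^\nu E_\pm$, where $E_\pm$ are holomorphic in small half-discs, continuous up to the diameter, and $E_+(0)=E_-(0)\ne0$.

For small real $\theta$ we may therefore write $s_\pm=\varsigma(\theta)\sqrt{E_\pm}$, where $\varsigma$ is a continuous square root of $\theta^\nu$. The function $\varsigma$ is the same for both signs, because $s_+/s_-\to1$.

Suppose that $\nu$ is odd, or that $\nu$ is even and $\varsigma=\pm\theta^{\nu/2}$. Then $\varsigma$ extends holomorphically to at least one half-plane. So one of the coordinate pairs $(B,s_+)$, $(D,s_-)$ extends to a half-disc, and so does $\mathbf X$. By Lemma 2, this contradicts $\Omega_{t_c}=\{1\}$.

It follows that $\nu$ is even and $J\sim\sigma\,\mathrm{sgn}(\theta)\,\theta^{\nu/2}$ for some $\sigma\ne0$. The bound $\operatorname{Re}J\gtrsim\theta^2$, valid on both sides of $0$, excludes $\nu\ge4$. Thus $J\sim\sigma|\theta|$. Changing the sign of $\theta$ conjugates $J$, and $\operatorname{Re}J\ge0$, so $\sigma>0$.

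Finally, $p(e^{i\theta/n})^n\to e^{-\sigma|\theta|}$. The limit is the Cauchy law, with Lévy measure $\sigma\,dx/(\pi x^2)$. The classical convergence criterion for sums of independent variables [14, chapter XVII] gives (3.5). ∎

### 3.4. Location of the transition

We shall use the one-sided moments $\ell^\pm(F)=\sum_{\pm k>0}|k|F_k$.

**Proposition 6.** The regular case occurs if and only if $\mu>1$.

*Proof.* Suppose that $\mu\le1$ and that we are in the regular case. Take $z=1$ and $t\uparrow t_c$ in (2.7). Then $J$ is bounded below, $\partial D\ge1$ by (2.8), $\partial p\to0$, and $|\dot D|\lesssim\dot p$ by (3.1). So $\dot p$ is bounded, and hence so are $\|w\|$ and $\dot H$. Lemma 4 makes $\mathcal T_{t_c}$ invertible, a contradiction.

Suppose that $\mu>1$ and that we are in the singular case. At $z=r(t)$ we have $\partial p=0$, so (2.7) gives $\partial D>0$. That is,
$$u\sum_{k<0}|k|\,\phi_k\,r(t)^k<r(t).$$
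By Fatou's lemma, $\ell^-(\phi)<\infty$ at $t_c$. Since $\phi$ dominates $X$ and $Y$, the moments $\ell^-(X)$ and $\ell^-(Y)$ are finite. For non-negative series, $\ell^-(FG)\le\ell^-(F)\|G\|+\|F\|\ell^-(G)$. Therefore $\ell^-(p)<\infty$, which contradicts (3.5). ∎

## 4. The pure gravity phase

Let $\mu>1$, and write $\mathcal T_t=1-\mathcal L_t$. By Proposition 6, $|p|<1$ for $|t|\le t_c$ and $|z|=1$. So Lemma 4 applies on the whole circle $|t|=t_c$.

By (2.3), the matrix of $\mathcal L=\mathcal L_{t_c}$ in the monomial basis of $\mathcal E$ is non-negative. It exchanges the two components, and $\mathcal L^2$ is entrywise at least a positive constant times multiplication by $p$. By Lemma 1(3), it is irreducible.

Since $\mathcal T_{t_c}$ is not invertible, Lemma 4 shows that $\|w\|\to\infty$ as $t\uparrow t_c$. As in the proof of that lemma, a limit point $\psi$ of $w/\|w\|$ satisfies $\mathcal L\psi=\psi$. Its entries are non-negative, hence positive by irreducibility.

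As the index is $0$, there is also a bounded left fixed vector $\psi^*\ne0$. We have $|\psi^*|\le|\psi^*|\mathcal L$ entrywise, and pairing with $\psi$ forces equality. We may therefore take $\psi^*$ positive. In the same way, if $\psi'$ is a real fixed vector, so is $|\psi'|$. Each of $|\psi'|\pm\psi'$ is then zero or positive, so $\psi'$ has constant sign. The kernel of $\mathcal T_{t_c}$ is thus spanned by $\psi$.

The functional $\psi^*$ is positive on $(1/z,0)$. It is also positive on the second differential of the right side of (2.3), evaluated at $(\psi,\psi)$. By the implicit function theorem, the solutions near $(t_c,\mathbf X(t_c))$ form an analytic curve, and applying $\psi^*$ at second order gives
$$\mathbf X=\mathbf X(t_c)+s\psi+O(s^2),\qquad t=t_c-cs^2+O(s^3),\qquad c>0.$$
Since $X_{-1}=t+\mu H$, the function $H$ is analytic in $\sqrt{t_c-t}$, with non-zero linear term.

Now let $t=\zeta t_c$ with $|\zeta|=1$, and suppose that $\mathcal L_t\psi'=\psi'\ne0$. Then $|\psi'|\le\mathcal L|\psi'|$, with equality by pairing with $\psi^*$. So no entry of $\psi'$ vanishes, and no cancellation occurs when $\psi'=\mathcal L_t^2\psi'$ is expanded into monomials. The phases $a_k$ of the first component of $\psi'$ therefore satisfy $a_{k+j}=\zeta^ia_k$ for every monomial $t^iz^j$ of $p$. By Lemma 1(3), $a_{k+m}/a_k$ is a constant, which we write $\eta^{-m}$. Then $\zeta^i\eta^j=1$ for all these monomials, and $\zeta^d=1$ by Lemma 1(2).

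The only singularities of $H$ on $|t|=t_c$ are thus the $d$ square-root singularities at $t^d=t_c^d$. By (2.2), $R/t$ has no zero in the closed disc. By (2.4), $\mathcal F''$ has the same singularities as $H$. Singularity analysis [15, chapter VI] gives $n^2Z_n\sim c\,t_c^{-n}n^{-3/2}$ for $n\equiv2\pmod d$. This proves the theorem for $\mu>1$.

## 5. The logarithmic phase and the transition point

Let $0\le\mu\le1$, so that we are in the singular case. Until section 5.3, $t$ is real and increases to $t_c$. We set
$$\tau=t_c-t,\qquad\delta=J(t,1)=\|p(t_c)-p(t)\|,\qquad L=\begin{cases}\log(1/\tau)&\text{if }\mu<1,\\1&\text{if }\mu=1.\end{cases}$$
On the unit circle, $\operatorname{Re}J\ge\delta$ and $|J(t)-J(t_c)|\le\delta$. With Proposition 5 and Lemma 1(2), this gives
$$|J(t,e^{i\theta})|\asymp\delta+|\theta|\qquad(|\theta|\le\pi/m). \tag{5.1}$$
For $\mu=1$ there are simplifications:
$$D=z,\qquad\mathcal T_t=M_+=M_-,\qquad w=\frac{(1,f'(X))}{zJ},\qquad\|\mathcal T_t^{-1}\|\lesssim\|w\|. \tag{5.2}$$
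Our aim is to estimate $\Theta$ in (2.9).

### 5.1. The scaling window

**Lemma 7.** There is $\kappa>0$ such that
$$\delta^2\sim2\kappa\tau/L,\qquad\|w\|\asymp1/(\delta L)\asymp\delta/\tau, \tag{5.3}$$
and, locally uniformly in real $\xi$,
$$\frac{J(t,e^{i\delta\xi})}\delta\to\sqrt{1+\sigma^2\xi^2},\qquad L\,(J\dot p)(t,e^{i\delta\xi})\to\kappa. \tag{5.4}$$
If $\mu<1$, then $\|v\|/L$ has a finite positive limit.

*Proof.* Suppose first that $\mu<1$.

*A priori bounds.* Let $J_*(t)=J(t,r(t))$. By (2.7) and (2.8), $-J_*\dot J_*=\beta/\partial D\lesssim1$. Thus $\delta\le J_*\lesssim\sqrt\tau$. By convexity of $p(t,1)$ and (3.1), $\|w\|\lesssim\delta/\tau\lesssim\tau^{-1/2}$.

Let $F$ be any of $X,Y,p$. By (3.5) and Lemma 1(1),
$$\sum_{|k|\ge n}F_k\lesssim1/n. \tag{5.5}$$
By convexity, $\Omega$ contains $(t,e^{\pm c\tau})$ for some $c>0$, so $F_k\lesssim e^{-c\tau|k|}$. These two bounds give $\|v\|\lesssim L$.

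Applying $\partial$ to (3.3) gives $\|\mathcal T_t\,\partial v\|\lesssim L^2$. By Lemma 3, $\sum k^2F_k\lesssim L^3\tau^{-1/2}$. We use this for $|k|>L^3\tau^{-1/2}$, and (5.5) for smaller $|k|$, to obtain
$$\sum_{|k|>\tau^{-1/2}}|k|F_k=O(\log L). \tag{5.6}$$

*First moments.* On the modes $|k|\le\tau^{-1/2}$, replacing $t$ by $t_c$ changes $\ell^\pm(p)$ by at most $\delta\tau^{-1/2}=O(1)$. So (3.5) and (5.6) give
$$\ell^\pm(p)\sim\sigma L/(2\pi).$$

The negative part of a sum $k_1+\dots+k_j$ differs from the sum of the negative parts by at most $\sum_{a<b}\min(|k_a|,|k_b|)$, and likewise for positive parts. For $F,G\in\{X,Y\}$, (5.5) gives
$$\sum_{k,l}\min(|k|,|l|)F_kG_l\lesssim\sum_{n\ge1}n^{-2}.$$
Expanding any $K\in\{p,B,D\}$ in powers of $X$ and $Y$, we deduce that $\ell^\pm(K)=dK(\ell^\pm\mathbf X)+O(1)$, with $dK$ taken at $\mathbf X(t,1)$. We may take it at $\mathbf x_c$ instead, with an error $o(L)$. Since $\ell^-(B)=0$ and $\ell^+(D)=1$, it follows that
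$$\ell^\mp(\mathbf X)=\frac{\sigma L}{2\pi\beta_\pm}\,e_\pm+o(L).$$
This proves the assertion on $\|v\|$.

By (5.5) and (5.6), $v(e^{i\theta})=v(1)+o(L)$ for $\theta=O(\sqrt\tau)$. Also $v(1)=\ell^+(\mathbf X)-\ell^-(\mathbf X)$, while $dD(e_-)=0$ and $dD(e_+)=uf'$. For such $\theta$ we get
$$\partial p=o(L),\qquad\partial D\sim\frac{|u|f'\sigma}{2\pi\beta_+}L=:\frac{\beta_-}\kappa L,$$
where $f'$ is evaluated at $\mathbf x_c$.

*Use of the string equation.* At $z=1$, equations (2.7) and (3.1) now give $-\delta\dot\delta\sim\kappa/L$, and (5.3) follows by integration. For $\theta=O(\delta)$ we have $J\,\partial p\,\dot D=o(1)$, by (5.1) and (5.3). So (2.7) gives the second limit in (5.4). For $\mu=1$, these conclusions follow directly from (2.7) and (5.2), with $\kappa=\beta_-$.

In both cases, fix $\theta=\delta\xi$ and integrate $\partial_tJ^2=-2J\dot p$ from $t$ to $t'=t_c-\varepsilon\tau$. This gives
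$$J(t)^2-J(t')^2=(1-\varepsilon+o(1))\,\delta^2.$$
By Proposition 5, $J(t')/\delta=\sigma|\xi|+O(\sqrt\varepsilon)+o(1)$. Letting $\varepsilon\to0$, and using $\operatorname{Re}J>0$, gives the first limit in (5.4). ∎

### 5.2. The scaling limit

By (5.4),
$$\|w\|_2\gtrsim\|\dot p\|_2\gtrsim\delta^{-1/2}/L. \tag{5.7}$$
We must show that the rest of the circle does not contribute more than the scaling window.

**Lemma 8.** In $L^2$ norm,
$$\hat w=\frac\kappa L\Big(\frac{e_+}{\beta_+}\,[1/J]_{<0}+\frac{e_-}{\beta_-}\,[1/J]_{\ge0}\Big)+o(\delta^{-1/2}/L). \tag{5.8}$$

*Proof.* We first prove (5.8) along any sequence on which $\dot H=o(\|w\|_2)$. On such a sequence, $w/\|w\|_2$ tends weakly to $0$ by Lemma 1(4). Write $\approx$ for equality up to $o(\|w\|_2)$ in $L^2$.

*Step 1: localization.* The commutators $[P,M_\pm]$ converge in norm to compact operators. So (3.3) gives
$$M_+(1-P)w\approx0,\qquad M_-Pw\approx0.$$
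Multiplying by the adjugate matrices gives $J[\hat w]_{<0}\approx0$ and $J[\hat w]_{\ge0}\approx0$. Both parts of $\hat w$ therefore concentrate at the points $z^m=1$. Any coefficient multiplying them which is a continuous function of $(t,z^m)$ may thus be frozen at $(t_c,1)$. We do this in the two relations above and in $\dot p=dp(w)$, and obtain
$$\hat w\approx\frac{e_+}{\beta_+}[\dot p]_{<0}+\frac{e_-}{\beta_-}[\dot p]_{\ge0}. \tag{5.9}$$

*Step 2: identification of $\dot p$.* By (3.4), $\dot I_\pm=-2J\dot p\,U_\pm+O(|J|^2|w|)$ on $[-\rho,\rho]$. By concentration and (5.1), on this interval
$$\frac{\dot I_+}{\theta-i\delta}\approx\frac{-2J\dot p}{\theta-i\delta}\approx\frac{\dot I_-}{\theta-i\delta}. \tag{5.10}$$
Apply Cauchy's formula to the two half-discs. For $\theta$ in the upper one,
$$\frac{\dot I_+(\theta)-\dot I_+(i\delta)}{\theta-i\delta}=\frac1{2\pi i}\int_{-\rho}^{\rho}\frac{(\dot I_+-\dot I_-)(s)\,ds}{(s-i\delta)(s-\theta)}+\frac1{2\pi i}\oint_{|s|=\rho}\frac{\dot I_\pm(s)\,ds}{(s-i\delta)(s-\theta)},$$
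where the sign in the last integral is that of $\operatorname{Im}s$.

We take boundary values on $[-\rho/2,\rho/2]$. The first integral is $\approx0$, by (5.10) and the $L^2$ boundedness of the Hilbert transform. In the second, (2.5) and the Cauchy–Schwarz inequality give $|\dot I_\pm(s)|\lesssim\|w\|_2\,|\operatorname{Im}s|^{-1/2}$. Weak convergence gives $\dot I_\pm(s)=o(\|w\|_2)$ for each non-real $s$. By dominated convergence, this integral is also $\approx0$.

With $\gamma=-\dot I_+(i\delta)/2$, we conclude from (5.10) and (5.1) that $\dot p\approx\gamma/J$ on $[-\rho/2,\rho/2]$. In particular $|\gamma|\delta^{-1/2}\lesssim\|w\|_2$. By periodicity and concentration, $\dot p\approx\gamma/J$ on the whole circle. By (5.9), $\|w\|_2\asymp|\gamma|\delta^{-1/2}$. Comparing with (5.4) on $|\theta|\le\delta$ gives
$$|\gamma-\kappa/L|=o(|\gamma|+1/L).$$
Hence $\gamma\sim\kappa/L$, and (5.8) holds along the sequence.

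*Step 3: removing the assumption.* What we have proved implies, for all $t$ near $t_c$,
$$\|w\|_2^2\lesssim\dot H^2+1/(\delta L^2).$$
Indeed, a sequence violating this bound would satisfy $\dot H=o(\|w\|_2)$ and contradict (5.8). Moreover $1\lesssim\dot H\lesssim\|w\|_2\le\|w\|$. By (2.9) and (5.3),
$$\ddot H\lesssim\|w\|\,\|w\|_2^2\lesssim\|w\|^2\dot H+\frac1{\delta^2L^3}\lesssim\frac{\dot H}{\tau L}.$$
For $\mu<1$, integration gives $\dot H\le L^{O(1)}$. For $\mu=1$, equations (5.1) and (5.2) give directly $\dot H\lesssim\int d\theta/|J|\lesssim\log(1/\tau)$. In view of (5.7), the assumption $\dot H=o(\|w\|_2)$ always holds. ∎

To a series $F$ in $z^m$, associate the step function $\mathcal S_\delta F$ equal to $F_k$ on $[\delta k,\delta(k+m))$, for $k\in m\mathbb Z$. Its $L^1(\mathbb R)$ norm is $m\delta\|F\|$, and its $L^2(\mathbb R)$ norm is $\sqrt{m\delta}\,\|F\|_2$. Its Fourier transform is
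$$F(e^{i\delta\xi})\,\frac{e^{im\delta\xi}-1}{i\xi}. \tag{5.11}$$

For $F=1/J$, (5.4) shows that this transform tends pointwise to $m(1+\sigma^2\xi^2)^{-1/2}$. The $L^2$ norms converge too, by (5.1) and dominated convergence. So the convergence holds in $L^2$. The limit is the transform of $\frac m{\pi\sigma}K_0(|x|/\sigma)$, where $K_0>0$ is the modified Bessel function. Lemma 8 therefore gives
$$L\,\mathcal S_\delta\hat w\to W,\qquad W(x)=\frac{m\kappa}{\pi\sigma\beta_\pm}\,K_0(|x|/\sigma)\,e_\pm\quad\text{for }\pm x<0, \tag{5.12}$$
in $L^2(\mathbb R)$.

The convergence also holds in $L^1(\mathbb R)$. Indeed, by (5.4) and Lévy's continuity theorem, the probability measures with mass $\dot p_k/\|\dot p\|$ at $\delta k$ are tight. Since $\dot p$ dominates $\dot X$ and $\dot Y$, no mass escapes to infinity in (5.12).

We can now evaluate $\Theta$. By concentration, we may freeze the coefficients of its cubic form in $\hat w$, with an error $o(\|w\|\,\|w\|_2^2)=o(\delta^{-2}L^{-3})$. The functions $\delta L\,\hat w(e^{i\delta\xi})$, restricted to $|\delta\xi|\le\pi/m$, are uniformly bounded. By (5.11) and (5.12), they converge in $L^2$, hence in $L^3$, to the Fourier transform of $W/m$.

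So $\delta^2L^3\Theta$ tends to a non-negative combination of the convolutions $(W_a*W_b*W_c)(0)$ of components of $W$. This limit is positive: $W_1>0$, and either $f''>0$, or else $\mu>0$, $h''>0$ and $W_2>0$.

The last term of (2.9) is at most a power of $\log(1/\tau)$, by step 3. Also $R(t_c)>0$, by (2.2). We conclude that
$$\ddot H\sim\frac c{\tau L^2},\qquad c>0. \tag{5.13}$$

### 5.3. Analytic continuation

It remains to extend (5.13) beyond the disc of convergence. We use Vitali's theorem for Banach-valued functions [16]: a locally bounded family of holomorphic functions on a domain, which converges on a real interval, converges locally uniformly.

Here $\tau\downarrow0$ is a real parameter, and $\delta,L$ keep their values at $t_c-\tau$. For $\operatorname{Re}\lambda>0$, consider
$$L\,\mathcal S_\delta\hat w(t_c-\lambda\tau)\in L^1\cap L^2\qquad\text{and, if }\mu<1,\qquad\frac{v(t_c-\lambda\tau)-v(t_c-\tau)}L\in\mathcal E.$$
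Since $t_c-|t_c-\lambda\tau|\asymp\tau$ locally uniformly in $\lambda$, positivity of the coefficients makes both families locally bounded.

For real $\lambda$, the first family tends to $W(\sqrt\lambda\,x)$, by (5.12) and (5.3). The second tends to $0$, because the moduli of the coefficients of $v$ increase with $t$ and $\|v\|/L$ converges. By Vitali's theorem these limits hold for all $\operatorname{Re}\lambda>0$, with $K_0(\sqrt\lambda|x|/\sigma)$ in the first one. This function is bounded in $L^1\cap L^2$ uniformly on the *closed* half-circle $|\lambda|=1$, $\operatorname{Re}\lambda\ge0$.

We combine this with Lemma 3, or with (5.2) if $\mu=1$. There is a constant $c_1$, *independent of* $\alpha\in(-\pi/2,\pi/2)$, with the following property. At $t_0=t_c-e^{i\alpha}\tau$, for $\tau$ small enough in terms of $\alpha$,
$$\|w\|\le c_1\delta/\tau,\qquad\|w\|_2\le c_1\delta^{-1/2}/L,\qquad\|\mathcal T_{t_0}^{-1}\|\le c_1/\delta. \tag{5.14}$$
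The last bound holds on both $\mathcal E$ and $L^2$.

For $\Delta=\mathbf X(t)-\mathbf X(t_0)$, equation (3.2) takes the form
$$\Delta=(t-t_0)\,w(t_0)+\mathcal T_{t_0}^{-1}\mathcal Q(\Delta),$$
where $\mathcal Q$ is analytic on a ball of fixed radius and $\|\mathcal Q(\Delta)\|\lesssim\|\Delta\|^2$. By (5.14), there are $c_2,c_3>0$, independent of $\alpha$, such that the right side is a contraction of the ball $\|\Delta\|\le c_2\delta$ whenever $|t-t_0|<c_3\tau$. We may also require that $\mathcal T_{t_0}^{-1}(\mathcal T_t-\mathcal T_{t_0})$ have norm at most $1/2$ on both spaces. Then $\mathbf X$ extends holomorphically to this disc, and by (3.3) the two bounds on $w$ persist up to a factor $2$.

Each extension agrees with $\mathbf X$ on the part of its disc inside $|t|<t_c$. Two such discs which meet also meet inside $|t|<t_c$. The extensions are therefore compatible. Taking $\alpha=\pm(\pi/2-c_3/2)$, we continue $\mathbf X$ to the sector $|\arg(t_c-t)|<\pi/2+c_3/2$ near $t_c$.

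Identity (2.9) persists in this sector. It gives $|\ddot H|\lesssim1/(\tau L^2)$, now with $\tau=|t_c-t|$. By (5.13) and Vitali's theorem, $\ddot H\sim c/((t_c-t)L^2)$ uniformly in any smaller sector. By (2.4),
$$\mathcal F^{(4)}=\ddot H/R+O(1+|\dot H|^2),$$
and $|\dot H|^2\lesssim\|w\|_2^2\lesssim1/(\delta L^2)$ is negligible. Hence, in a sector of opening larger than $\pi$,
$$\mathcal F^{(4)}(t)\sim\frac{c'}{t_c-t}\times\begin{cases}1&\text{if }\mu=1,\\ \big(\log(t_c-t)\big)^{-2}&\text{if }\mu<1,\end{cases}\qquad c'>0. \tag{5.15}$$

Finally, let $|t_0|=t_c$ with $t_0^d\ne t_c^d$. By Lemma 1(2), $J(t_0,\cdot)$ has no zero on the unit circle. For $\mu=1$, the operator $\mathcal T_{t_0}=M_+$ is invertible by Wiener's lemma. For $\mu<1$, (5.13) is integrable, so $\dot H$ is bounded and $\mathcal T_{t_0}$ is invertible by Lemma 4. As in section 4, $R/t$ has no zero in the closed disc.

The only dominant singularities of $\mathcal F^{(4)}$ are thus the $d$ rotated copies of (5.15). The transfer theorem [15, chapter VI] gives, for $n\equiv2\pmod d$, that $n^4Z_nt_c^n$ tends to a positive constant if $\mu=1$, and is equivalent to $c(\log n)^{-2}$ if $\mu<1$. This completes the proof of the theorem. ∎

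## 6. Application to spanning forests

Take $h(x)=x$ and $g_1=g_2=0$, so that (H3) is automatic. Collapsing the bivalent black faces gives an ordinary map, with $n$ vertices and $E$ edges, whose edges may be blocked in each direction separately. We claim that
$$T_{G,o}(\mu)=\sum u^{\#\text{trees}-1}, \tag{6.1}$$
where the sum runs over the spanning forests of the dual of this ordinary map. For quadrangulations this is in [3, appendix A]. In general it follows from a standard percolation argument [17].

For $\mu>1$, block each direction of each edge independently with probability $1/\mu$. All vertices remain reachable with probability $\mu^{-E}u^{n-1}T_{G,o}(\mu)$. An exploration from $o$ tests each edge in at most one direction. This probability is therefore unchanged if the two directions of each edge are blocked together. In that case the admissible sets are dual to forests, and the probability is $\mu^{-E}u^{n-1}$ times the right side of (6.1). The identity then extends to all $\mu$.

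**Corollary.** Fix $q\ge3$ and $u\ge-1$. Count rooted $q$-valent planar maps with $n$ faces and a spanning forest, with weight $u^{\#\text{trees}-1}$. Along the values of $n$ for which such maps exist, the result is equivalent to $c\,t_c^{-n}$ times
$$n^{-5/2}\ \ (u>0),\qquad n^{-3}\ \ (u=0),\qquad n^{-3}(\log n)^{-2}\ \ (-1\le u<0).$$

Indeed, rooting multiplies $Z_n$ by $2E=2q(n-2)/(q-2)$. The period is $d=q-2$ for odd $q$, and $d=(q-2)/2$ for even $q$. The theorem also covers any mixture of even and odd valences at least $3$ whose weights satisfy (H2).

## 7. Conclusion

Under (H1) and (H2), the mobile equations of [3] have exactly three critical behaviors for $\mu>0$. The transition always occurs at maximally blocked maps, and it comes from the change of sign in (2.8). For $\mu<1$, the inverse power of a logarithm in (5.15) shows, as in [6], that $\mathcal F$ is not D-finite, and in particular not algebraic. The non-algebraic behavior anticipated in [3] thus occurs for all such face weights, Eulerian triangulations included.

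We have not obtained a closed form for $t_c$. Nor have we treated the label-dependent equations of [3], which record distances, or their particle models, whose signed weights fall outside our positivity arguments.

## Appendix A. The endpoint $\mu=0$ without (H3)

Let $\mu=0$, and suppose that $k\le l$ whenever $g_k\tilde g_l>0$. If $X$ has modes $\ge-1$ and $Y$ has modes $\ge1$, then $\chi=h'(Y)f(X)$ has modes $\ge-1$. So the last term in the equation for $X$ in (2.3) vanishes.

If no valence is allowed for both colors, then $H=0$ and $Z_n=0$. Otherwise there is exactly one such valence $q\ge3$, and
$$H=(q-1)g_q\tilde g_q\,t^{q-1}Y_1^{q-2}.$$
By (2.2) and (2.5), $Y_1=t/R$ and $R=t-H$. Hence
$$Y_1=1+(q-1)g_q\tilde g_q\,t^{q-2}Y_1^{q-1},\qquad\mathcal F''=\log Y_1.$$
Lagrange inversion gives, for $n=2+(q-2)j$ with $j\ge1$,
$$n(n-1)Z_n=\frac{\big((q-1)g_q\tilde g_q\big)^j}{(q-1)j}\binom{(q-1)j}{j}.$$
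Thus $Z_n\sim c\,t_c^{-n}n^{-7/2}$ along this progression. Assumption (H3) is therefore necessary and sufficient for the logarithmic phase to extend to $\mu=0$.
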